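\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath}
\usepackage{geometry}

\title{On Vespa's correspondence for beaded open Jacobi diagrams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{THM}{Theorem}
\newtheorem{PROP}[THM]{Proposition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\K}{\mathbb{K}}
\newcommand{\nat}{\mathbb{N}}
\newcommand{\gr}{\mathbf{gr}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\Lie}{Cat\mathcal{L}ie}
\newcommand{\Ass}{Cat\mathcal{A}ss^u}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\dg}[2]{\langle #1 \mid #2 \rangle}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
Vespa showed that the functors $\bA_d(n,-)_\zero$ on free groups, which come
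from the category of Jacobi diagrams in handlebodies, correspond under Powell's
equivalence to the $\Lie$-modules of beaded open Jacobi diagrams. We give a
short proof by writing down the inverse of the gluing map: each leg receives the
product of the beads that precede it on its arc. This removes the
Poincar\'e--Birkhoff--Witt decompositions from the argument. The same notation
gives direct proofs of her results on polynomiality and on outer functors.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{V}, Vespa studies a family of functors attached to the category $\bA$
of Jacobi diagrams in handlebodies of Habiro and Massuyeau \cite{HM}. The space
$\bA(n,m)$ is spanned by Jacobi diagrams on $m$ arcs, with beads from the free
group $F_n$ on both the edges and the arcs. The diagrams of degree $d$ whose
beads multiply to $1$ along every arc span a functor $\bA_d(n,-)_\zero$ on
$\gr^{op}$, where $\gr$ is the category of free groups of finite rank. The case
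$n=0$ had been treated by Katada \cite{K1}.

Beaded diagrams with labelled legs and no arcs form a module $J_d^{F_n}$ over
the linear PROP $\Lie$ of Lie algebras. Powell \cite{P1} associates with any
$\Lie$-module $M$ a functor $\alpha(M)=\Ass\otimes_{\Lie}M$ on $\gr^{op}$, and
shows that $\alpha$ is an equivalence onto the analytic functors. The purpose of
this note is to give an elementary proof of the main theorem of \cite{V}.

\begin{THM}[Theorem \ref{main} and Corollary \ref{inverse}]\label{T1}
For all $n,d\in\nat$, gluing legs to arcs is an isomorphism of functors
$\alpha(J_d^{F_n})\simeq\bA_d(n,-)_\zero$. Hence
$\alpha^{-1}(\bA_d(n,-)_\zero)\simeq J_d^{F_n}$.
\end{THM}

The gluing map is Vespa's. In \cite{V} (we refer throughout to the arXiv version
of February 2022), its naturality is checked on generators of the PROP $\gr$,
and its bijectivity is deduced from Powell's Poincar\'e--Birkhoff--Witt (PBW)
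decomposition
\[
\alpha(M)(m)\simeq\bigoplus_{i}\K\mathbf{Fin}(i,m)\otimes_{\mathfrak S_i}M(i).
\]
This formula describes the source of the map. To conclude from it, one also
needs the matching decomposition of the target, which is a beaded form of
Bar-Natan's PBW theorem for Jacobi diagrams \cite[Theorem 8]{BN}.

We use neither decomposition. Once the content of each arc is recorded as a
word, the relations defining the tensor product $\alpha(J_d^{F_n})$ are the STU
relations, and the two actions of $\gr^{op}$ are given by the same rule. The two
sides then differ only in that beads may lie on the arcs in $\bA$. These beads
are removed by the explicit formula \eqref{kappa}, and checking that this formula
respects the relations takes a few lines. Apart from definitions, the proof of
the first assertion of Theorem \ref{T1} quotes no result. Powell's equivalence
is needed only to give a meaning to $\alpha^{-1}$ in the second.

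Several of the ingredients are known. The reading of STU as the relation of an
enveloping algebra goes back to Bar-Natan \cite{BN}, and was put in operadic form
by Hinich and Vaintrob \cite{HV}. Lemma \ref{ASIHX} is Bar-Natan's, and is known
for beaded diagrams \cite[Section 4.1]{HM}; we include its proof. Sliding the
beads to the ends of the arcs is the usual gauge fixing along a tree, and is
noted in \cite{V} as a way of choosing generators. Our point is that it defines
an inverse to gluing. Further comparisons between $\bA$ and the Lie PROP are
made by Powell \cite{P3}, up to polynomial filtration, and by Katada \cite{K2},
who in particular realizes Powell's bimodule by diagrams of degree zero.

Two other theorems of \cite{V} are deduced there from Theorem \ref{T1} and the
theory of \cite{P1,P2}. In the last section, which is not needed for Theorem
\ref{T1}, we obtain them directly. For $n=0$, polynomiality and the outer
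property are due to Katada \cite{K1}.

\begin{PROP}[Propositions \ref{poly} and \ref{outer}]
For $d\geq1$, the functor $\bA_d(n,-)_\zero$ is polynomial of degree $2d$, and
its polynomial filtration is the filtration by the number of legs. It is an outer
functor if and only if $n=0$.
\end{PROP}

\tableofcontents

\noindent\textbf{Notation.}
\begin{itemize}
\item $\K$ is a field of characteristic $0$ (but see Remark \ref{ring}).
\item $F_m$ is the free group on $x_1,\ldots,x_m$, and $X_m$ is a union of $m$
numbered oriented arcs.
\item For a functor $N$ on $\gr^{op}$ we put $N(m)=N(F_m)$, and
$\varphi^*:N(m)\to N(p)$ is the map induced by $\varphi:F_p\to F_m$.
\item In $(\cdots ab\cdots)$ only a part of one word in a tuple of words is
displayed. The hidden part is the same in all the terms of a formula.
\end{itemize}

\section{Functors on $\gr^{op}$}

This section and the next recall the definitions, written in terms of words.

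\subsection{Arrangements and cabling}\label{cabling}

An \emph{arrangement} of a finite set $L$ on $m$ arcs is a tuple
$u=(u_1,\ldots,u_m)$ of words, possibly empty, which together contain each
element of $L$ exactly once. It amounts to a map $L\to\{1,\ldots,m\}$ with
ordered fibres, so the arrangements form the standard basis of $\Ass(L,m)$.

For $\varphi:F_p\to F_m$, the \emph{cabling} $\varphi^*u\in\Ass(L,p)$ is defined
as follows. In the tuple of reduced words $(\varphi(x_1),\ldots,\varphi(x_p))$,
replace each $x_i$ by a copy of $u_i$, and each $x_i^{-1}$ by a copy of $u_i$
written backwards. Then sum over all ways of keeping exactly one copy of each
element of $L$, with a factor $-1$ for each element kept in a backward copy. For
instance, if $\varphi:F_1\to F_2$ sends $x_1$ to $x_1x_2x_1^{-1}$, then
$\varphi^*(a,b)=(ab)-(ba)$.

This rule applies the iterated coproducts of the tensor algebra, in which the
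letters are primitive, then antipodes, then products. It is the action of
$\gr^{op}$ on $\Ass(L,-)$ defined in \cite[Section 9]{P1}; see also
\cite[Section 2.3]{K2}.

\subsection{The functor $\alpha$}\label{alpha}

We allow all finite sets as objects of $\Lie$. This linear category is generated
by the bijections and by the brackets
\[
\mu_{ab}^c:L\longrightarrow(L\setminus\{a,b\})\sqcup\{c\}\qquad(a\neq b\in L).
\]
A bijection acts on arrangements by renaming the letters, and $\mu_{ab}^c$ acts
on the right by substituting $ab-ba$ for $c$.

Let $M$ be a $\Lie$-module. In a tensor product over a category it is enough to
impose the relations coming from generators. So
$\alpha(M)(m)=\Ass(-,m)\otimes_{\Lie}M$ is generated by the symbols $u\otimes y$,
where $u$ is an arrangement of some $L$ on $m$ arcs and $y\in M(L)$. The
relations are linearity in $y$, invariance under renaming the elements of $L$,
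and
\begin{equation}\label{tensor}
(\cdots ab\cdots)\otimes y-(\cdots ba\cdots)\otimes y
=(\cdots c\cdots)\otimes\mu_{ab}^c\,y.
\end{equation}
The category $\gr^{op}$ acts by $\varphi^*(u\otimes y)=\varphi^*u\otimes y$.

Powell's theorem \cite[Theorem 9.19]{P1} states that $\alpha$ is an equivalence
from $\Lie$-modules to analytic functors on $\gr^{op}$, that is, functors which
are the union of their polynomial subfunctors. We write $\alpha^{-1}$ for a
quasi-inverse.

\section{Beaded Jacobi diagrams and Habiro--Massuyeau's category}

\subsection{The $\Lie$-modules $J_d^{F_n}$}

An \emph{open diagram} is a finite graph with univalent vertices, called
\emph{legs}, and cyclically oriented trivalent vertices, such that every
component has a leg. Its edges are oriented and carry finitely many beads
coloured by $F_n$. Its degree is half the number of its vertices.

To \emph{insert} $g\in F_n$ at a half-edge is to add a bead next to the vertex of
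this half-edge, with colour $g$ if the half-edge points away from the vertex and
$g^{-1}$ otherwise. Open diagrams are taken up to the following moves:
\begin{enumerate}
\item[(M1)] merge consecutive beads $g,h$ into $gh$, or erase a bead $1$;
\item[(M2)] reverse an edge and invert the colours of its beads;
\item[(M3)] insert the same element at the three half-edges of a trivalent
vertex.
\end{enumerate}
Given (M1) and (M2), the move (M3) is the usual one which pushes a bead through a
trivalent vertex.

The space $J_d^{F_n}(L)$ is spanned by the open diagrams of degree $d$ with set
of legs $L$, modulo these moves and the AS and IHX relations. The category $\Lie$
acts by grafting bead-free trees on the legs; this is well defined because
antisymmetry and the Jacobi identity are instances of AS and IHX. Thus
$\mu_{ab}^cD$ is obtained by joining the legs $a,b$ of $D$ at a new trivalent
vertex, whose third edge has no bead and ends at a new leg $c$. We orient this
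vertex so that STU takes the form (R4) below. (The other choice gives an
isomorphic module, through multiplication by $(-1)^{|L|}$.)

For a leg $a$, let $g_aD$ be the result of inserting $g$ at $a$. This operation
carries moves to moves and relations to relations, so it acts on $J_d^{F_n}(L)$.
Insertions at distinct legs commute, and insertion at a leg other than $a,b,c$
commutes with $\mu_{ab}^c$. Moreover
\begin{equation}\label{insert}
g_ah_aD=(gh)_aD,\qquad g_c\,\mu_{ab}^cD=\mu_{ab}^c\,g_ag_bD.
\end{equation}
The first identity is (M1). For the second, apply (M3) with the element $g$ at
the new vertex: this cancels the bead next to $c$ and inserts $g$ on the other
two half-edges.

\subsection{The functors $\bA_d(n,-)_\zero$}

Consider a beaded Jacobi diagram on $X_m$. Reading each arc along its
orientation, we record it as a pair $\dg wD$. Here $D$ is an open diagram, with
set of legs $L$ say, and $w=(w_1,\ldots,w_m)$ is a tuple of words in the alphabet
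$L\sqcup F_n$, in which each leg occurs exactly once. The names of the legs are
immaterial. By definition \cite[Sections 4.1 and 4.2]{HM}, $\bA(n,m)$ is spanned
by these pairs, modulo the following relations:
\begin{enumerate}
\item[(R1)] the moves (M1)--(M3) in $D$;
\item[(R2)] in $w$, adjacent beads $g,h$ merge into $gh$, and a bead $1$ can be
erased;
\item[(R3)] $\dg{\cdots g\,a\cdots}{D}=\dg{\cdots a\,g\cdots}{g_aD}$, for a bead
$g$ and a leg $a$;
\item[(R4)] $\dg{\cdots ab\cdots}{D}-\dg{\cdots ba\cdots}{D}
=\dg{\cdots c\cdots}{\mu_{ab}^cD}$, for legs $a,b$ (the STU relation).
\end{enumerate}
These relations preserve the degree of $D$ and the product
$\overline{w}_i\in F_n$ of the beads in each word $w_i$. The direct summand
$\bA_d(n,m)_\zero$ is therefore presented by the pairs of degree $d$ with
$\overline w_1=\dots=\overline w_m=1$, subject to (R1)--(R4).

A homomorphism $\varphi:F_p\to F_m$ is viewed as the element of $\bA(m,p)$ whose
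graph is empty and whose $j$-th arc carries the beads spelling $\varphi(x_j)$. It
acts on $\bA_d(n,m)_\zero$ by composition. By the definition of the composition
\cite[Section 4.2]{HM}, each bead $x_i^{\pm1}$ is replaced by a parallel copy of
the $i$-th arc, reversed for $x_i^{-1}$, and each leg on that arc is replaced by
the sum of its attachments to the copies, with a sign $-1$ on the reversed ones.
When the arcs have no beads, this is the rule of Section \ref{cabling}. So, for
an arrangement $u$,
\begin{equation}\label{natural}
\varphi^*\dg uD=\dg{\varphi^*u}{D}.
\end{equation}

\section{The correspondence between $\bA_d(n,-)_\zero$ and $J_d^{F_n}$}

\begin{thm}\label{main}
For $n,d\in\nat$, the formula $\gamma(u\otimes D)=\dg uD$ defines an isomorphism
of functors on $\gr^{op}$
\[
\gamma:\alpha(J_d^{F_n})\xrightarrow{\ \simeq\ }\bA_d(n,-)_\zero .
\]
Its inverse is given by
\begin{equation}\label{kappa}
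\kappa\dg wD=w^\circ\otimes\Big(\prod_{a\in L}p(a)_a\Big)D,
\end{equation}
where $L$ is the set of legs of $D$, the arrangement $w^\circ$ is $w$ with its
beads erased, and $p(a)\in F_n$ is the ordered product of the beads preceding $a$
in its word.
\end{thm}

For example, $\kappa\dg{g\,a\,h\,b\,(gh)^{-1}}{D}=(ab)\otimes g_a(gh)_bD$.

To define $\gamma$ we need the classical fact that STU implies AS and IHX. The
argument is that of \cite[Theorem 6]{BN}.

\begin{lem}\label{ASIHX}
If $R$ is an AS or IHX relator and $u$ is an arrangement of its legs, then
$\dg uR=0$.
\end{lem}

\begin{proof}
The terms of $R$ agree outside a connected bead-free piece $T$, which has one
trivalent vertex for AS and two for IHX. We treat AS and then IHX, each by
induction on the number of trivalent vertices. Choose a leg $c$ in the component
of $T$.

Suppose that the edge of $c$ leads to a trivalent vertex outside $T$. Applying
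(M3) at that vertex, we clear the beads from this edge. Then $R=\mu_{ab}^cR'$,
where $R'$ is a relator of the same type with one trivalent vertex fewer, and we
conclude by (R4) and induction.

Otherwise the edge of $c$ leads into $T$. We clear its beads by applying (M3),
with the same element, at every vertex of $T$; this leaves $T$ bead-free. Now $R$
is obtained by grafting on a single open diagram, with root $c$, either
$[a,b]+[b,a]$ or, modulo AS, $[[a,b],e]+[[b,e],a]+[[e,a],b]$. Relation (R4) turns
the brackets into commutators of words, for which both expressions vanish.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By (R1) and Lemma \ref{ASIHX}, $\dg uD$ depends only on the class of $D$ in
$J_d^{F_n}(L)$. Relation \eqref{tensor} is sent to (R4). So $\gamma$ is well
defined, and it is natural by \eqref{natural}.

We check that $\kappa$ respects the four relations.
\begin{enumerate}
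\item[(R1)] This holds because the insertions act on $J_d^{F_n}(L)$.
\item[(R2)] Neither $w^\circ$ nor any $p(a)$ changes.
\item[(R3)] Let $q$ be the product of the beads before the displayed letters. At
the leg $a$, the left side gives $(qg)_aD$ and the right side gives $q_ag_aD$.
These are equal by \eqref{insert}, and nothing else changes.
\item[(R4)] The legs $a,b,c$ are preceded by the same product $q$, and $p(e)$ is
the same in the three terms for every other leg $e$. Put
$E=q_aq_b\prod_{e\neq a,b}p(e)_e\,D$. By \eqref{insert}, the three terms are sent
to
\[
(\cdots ab\cdots)\otimes E,\qquad(\cdots ba\cdots)\otimes E,\qquad
(\cdots c\cdots)\otimes\mu_{ab}^cE,
\]
and these satisfy \eqref{tensor}.
\end{enumerate}
So $\kappa$ is well defined. We have $\kappa\gamma=\mathrm{Id}$, since an
arrangement contains no beads.

Finally, in $\dg wD$, sweep the beads from the beginning of each word to its end,
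using (R2) and (R3). The bead which crosses the leg $a$ is $p(a)$, and it inserts
$p(a)$ at $a$. The bead which reaches the end of the $i$-th word is
$\overline w_i=1$, and is erased. The result is $\gamma\kappa\dg wD$, so
$\gamma\kappa=\mathrm{Id}$.
\end{proof}

\begin{cor}\label{inverse}
For $n,d\in\nat$, the functor $\bA_d(n,-)_\zero$ is analytic, and
$\alpha^{-1}(\bA_d(n,-)_\zero)\simeq J_d^{F_n}$ as $\Lie$-modules.
\end{cor}

\begin{proof}
The functor $\alpha$ takes analytic values, and we apply its quasi-inverse to
$\gamma$.
\end{proof}

\begin{rem}\label{ring}
The proof of Theorem \ref{main} involves no division and does not use that the
group of beads is free. With the same presentations, the theorem holds over any
commutative ring and for beads in any group.
\end{rem}

\section{On the polynomial filtration and the outer property}

Write $N=\bA_d(n,-)_\zero$. By Theorem \ref{main}, $N(m)$ is spanned by the
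elements $\dg uD$ with $u$ an arrangement, so we can compute with
\eqref{natural}.

\subsection{The polynomial filtration}

For free groups $H_0,\ldots,H_k$ of finite rank, let $e_i$ be the endomorphism of
$H_0*\cdots*H_k$ which kills $H_i$ and fixes the other factors. For any functor
on $\gr^{op}$, the operator $\pi=\prod_{i=0}^k(1-e_i^*)$ projects onto the
$(k+1)$-st cross-effect. The functor is polynomial of degree at most $k$ when
$\pi=0$ for all choices of the $H_i$.

Let $N_k\subset N$ be the subfunctor spanned by the diagrams with at most $k$
legs, that is, with at least $2d-k$ trivalent vertices. The following is
\cite[Theorem 2]{V}. The proof is an eigenvalue argument of the kind familiar for
Adams operations.

\begin{prop}\label{poly}
For $k\geq0$, $N_k$ is the largest subfunctor of $N$ of degree at most $k$. For
$d\geq1$, $N$ has degree exactly $2d$.
\end{prop}

\begin{proof}
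The factors $H_i$ divide the arcs into $k+1$ blocks. By \eqref{natural}, $e_i^*$
fixes $\dg uD$ if the $i$-th block carries no leg, and kills it otherwise. So
$\pi$ fixes $\dg uD$ if every block carries a leg, and kills it otherwise. In
particular $N_k$ has degree at most $k$.

Conversely, let $P\subset N$ have degree at most $k$, and take all the $H_i$ equal
to $F_m$. Let $\nabla:H_0*\cdots*H_k\to F_m$ be the folding map, and let
$\delta:F_m\to H_0*\cdots*H_k$ send $x_j$ to the product of its $k+1$ copies. The
endomorphism $\theta=\delta^*\pi\nabla^*$ of $N(m)$ vanishes on $P(m)$. If $D$ has
$r$ legs, then $\theta\dg uD$ has one term $\dg{u'}D$ for each surjection from the
legs to $\{0,\ldots,k\}$, and $u'$ differs from $u$ only by the order of the
letters within each word. By (R4), each term is congruent to $\dg uD$ modulo
$N_{r-1}(m)$. So, for $r>k$, $\theta$ acts on $N_r(m)/N_{r-1}(m)$ as a positive
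integer, and $P\cap N_r\subset N_{r-1}$. As $N=N_{2d}$, we get $P\subset N_k$.

Lastly, the linear form on $N(1)$ equal to $1$ on the diagrams without trivalent
vertices and to $0$ on the others respects (R1)--(R4). Hence $N_{2d-1}\neq N$.
\end{proof}

\subsection{The outer property}

A functor on $\gr^{op}$ is \emph{outer} if inner automorphisms act as the
identity. The following is \cite[Theorem 3]{V}. The criterion \eqref{crit} below
is the form taken here by Powell's criterion \cite{P2}, and the cancellation used
for $n=0$ is the one in \cite{V}.

\begin{prop}\label{outer}
The functor $N$ is outer if and only if $n=0$ or $d=0$.
\end{prop}

\begin{proof}
For $d=0$ the functor is constant, so let $d\geq1$. Define
$\iota,\rho:F_m\to F_{m+1}$ by $\iota(x_i)=x_i$ and
$\rho(x_i)=x_{m+1}x_ix_{m+1}^{-1}$. Then $N$ is outer if and only if
$\rho^*=\iota^*$ for all $m$. Indeed, $\rho$ is conjugate to $\iota$; conversely,
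conjugation by $g\in F_m$ is $s\rho$, where $s$ is the retraction of $\iota$
sending $x_{m+1}$ to $g$.

For $u=(u_1,\ldots,u_m)$, put
$\ad_au=\sum_i(u_1,\ldots,au_i-u_ia,\ldots,u_m)$. The cabling rule gives
\[
\rho^*(u_1,\ldots,u_m,a_1\cdots a_r)=\ad_{a_1}\cdots\ad_{a_r}u ,
\]
whereas $\iota^*$ gives $u$ if $r=0$ and $0$ otherwise. By (R4), applied at legs
whose edges have been cleared of beads by (M3), $N(m+1)$ is spanned by diagrams in
which $D$ is a union of chords. So $N$ is outer if and only if
\begin{equation}\label{crit}
\dg{\ad_au}{D}=0
\end{equation}
for every union of chords $D$, every leg $a$ and every arrangement $u$ of the
other legs.

Let $n=0$. Moving $a$ across one letter at a time and using (R4), we get
$\dg{\ad_au}D=\sum_{b\neq a}\dg u{\mu_{ab}^bD}$. If $b$ is the other end of the
chord of $a$, the corresponding term vanishes by (R4), since exchanging $a$ and
$b$ is a symmetry of $D$. The two ends of any other chord give terms which cancel
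by AS. So \eqref{crit} holds.

Let $n\geq1$. Take for $D$ a chord from $a$ to $b$ with the bead $x_1$, together
with $d-1$ bead-free chords $\{b_j,b_j'\}$, and let
$u=(b\,b_1b_1'\cdots b_{d-1}b'_{d-1})$. We use the weight system of
$\mathfrak{gl}_2$ with its trace form and standard representation \cite{BN}. To
extend it to beaded diagrams, send $x_1$ to $g=\mathrm{diag}(2,1)$ and the other
generators to the identity matrix, and let beads act by conjugation on edges and
by multiplication on the arc. Conjugation preserves the bracket and the trace
form, and $gX=(gXg^{-1})g$, so (R1)--(R4) are respected. Since
$\sum_{i,j}E_{ij}YE_{ji}=\tr(Y)\,\mathrm{Id}$ for the matrix units $E_{ij}$, the
value on $\dg{\ad_au}D$ is
\[
2^{d-1}\big(\tr(g^{-1})\,g-\tr(g)\,g^{-1}\big)
=2^{d-1}\,\mathrm{diag}\big(\tfrac32,-\tfrac32\big)\neq0 .
\]
So \eqref{crit} fails.
\end{proof}

\begin{thebibliography}{HM21}

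\bibitem[BN95]{BN}
D.~Bar-Natan, \emph{On the Vassiliev knot invariants}, Topology \textbf{34}
(1995), 423--472.

\bibitem[HM21]{HM}
K.~Habiro and G.~Massuyeau, \emph{The Kontsevich integral for bottom tangles in
handlebodies}, Quantum Topol. \textbf{12} (2021), 593--703.

\bibitem[HV02]{HV}
V.~Hinich and A.~Vaintrob, \emph{Cyclic operads and algebra of chord diagrams},
Selecta Math. (N.S.) \textbf{8} (2002), 237--282.

\bibitem[Kat23]{K1}
M.~Katada, \emph{Actions of automorphism groups of free groups on spaces of
Jacobi diagrams.~I}, Ann. Inst. Fourier \textbf{73} (2023), 1489--1532.

\bibitem[Kat25]{K2}
M.~Katada, \emph{Modules over the category of Jacobi diagrams in handlebodies},
arXiv:2509.16230.

\bibitem[Pow21]{P1}
G.~Powell, \emph{On analytic contravariant functors on free groups},
arXiv:2110.01934.

\bibitem[Pow22]{P2}
G.~Powell, \emph{Outer functors and a general operadic framework},
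arXiv:2201.13307.

\bibitem[Pow23]{P3}
G.~Powell, \emph{On the Passi and the Mal'cev functors}, arXiv:2309.07605.

\bibitem[Ves25]{V}
C.~Vespa, \emph{On the functors associated with beaded open Jacobi diagrams},
Publ. Res. Inst. Math. Sci. \textbf{61} (2025), 503--534; arXiv:2202.10907.

\end{thebibliography}

\end{document}
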